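\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.4cm]{geometry}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\p{\partial}
\begin{document}

\centerline{\Large\bf Rational alpha-prime corrections to Kasner}
\vskip .2cm
\centerline{\Large\bf backgrounds at all orders}
\vskip 1.2cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}\bigskip

Asymptotically flat S-branes become Kasner geometries near their singularity. The heterotic corrections to such backgrounds are known through order $\alpha'^3$. We determine, to all orders and for arbitrary Kasner exponents, the part of the corrections that contains no zeta values. It is governed by a Lagrangian with four terms, which we derive from the worldsheet algebra of the twisted heterotic string. This Lagrangian reproduces the rational part of every known coefficient of the cosmological effective action. It also gives the rational part of the $\alpha'^4$ term, and of all single-trace and double-trace terms, in closed form. Its equations can be followed through $t\sim\sqrt{\alpha'}$. We show that they admit no regular bounce, and for exponents $\pm1/3$ we solve them by a Painlev\'e II function.

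\section{Introduction}

Space-like branes \cite{GS} are time dependent solutions of string theory, and the asymptotically flat ones approach a generalized Kasner geometry at their singularity $t=0$ \cite{RS1}. Roy and Singh \cite{RS2} computed the heterotic corrections to four of these geometries at order $\alpha'$, and to one of them at order $\alpha'^2$ (for the bosonic string see \cite{EO}). Their expansion fails at $t\sim\sqrt{\alpha'}$. The truncated metric degenerates there for some of the backgrounds, which they interpreted as a horizon in time. To see what happens in this region one has to sum infinitely many orders.

Hohm and Zwiebach \cite{HZ}, extending \cite{Meissner}, have since shown that all corrections to these backgrounds are encoded in one function of the Hubble rates. Codina, Hohm and Marques \cite{CHM1} computed it through order $\alpha'^3$, where $\zeta(3)$ first appears. The covariant action is known to the same order \cite{BdR,PAG}. The terms without zeta values, which we call rational, form an infinite tower that starts with the Gauss-Bonnet term. Recursive constructions of this tower have been proposed \cite{BLM,GHS} and evaluated through order $\alpha'^3$ \cite{HS}. Regular bounces have been found by choosing the unknown higher coefficients suitably \cite{WWYY,GV}. The work closest to ours is \cite{CHM2}, which obtains closed cosmological equations for the Hohm-Siegel-Zwiebach (HSZ) theory \cite{HSZ}. That theory has no Gauss-Bonnet term and differs from the heterotic string already at order $\alpha'$.

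In this paper we sum the rational tower of the heterotic string for all Kasner backgrounds. The main result is the action (\ref{action}). From it we obtain infinitely many new coefficients of the effective action, eq.~(\ref{Frat}), a recursion for the Kasner solutions at every order, a bound that excludes a regular bounce, and exact solutions for two of the four backgrounds of \cite{RS2}. The terms containing zeta values are not determined here.

Our method, closing a holomorphic operator algebra exactly in $\alpha'$, is that of \cite{HSZ}, applied to a supercurrent. Related closure conditions appear in the superconformal master equation \cite{GHKO} and in the curved ambitwistor string \cite{ACS}.

Section 2 describes the backgrounds and states the two inputs on which the derivation rests. Section 3 derives the equations and works out their consequences. Section 4 is a summary.

\section{Kasner backgrounds and the rational sector}

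We work in string frame with $d=9$ spatial directions and no gauge or two-form field,
\be
ds^2=-dt^2+\sum_{i=1}^d a_i(t)^2(dx^i)^2,\qquad H_i=\frac{\dot a_i}{a_i},\qquad \Phi=2\phi-\sum_i\log a_i .
\ee
At lowest order the generalized Kasner solutions are
\be\label{kasner}
a_i=t^{p_i},\qquad \Phi=-\log t,\qquad \sum_i p_i^2=1 .
\ee
The backgrounds of \cite{RS2} have three equal exponents and six equal exponents. In the labelling of that paper these are
\be\label{four}
(i)\ \left(\tfrac59,-\tfrac19\right),\qquad (ii)\ \left(-\tfrac13,\tfrac13\right),\qquad (i')\ \left(-\tfrac13,-\tfrac13\right),\qquad (ii')\ \left(-\tfrac1{\sqrt3},0\right).
\ee

Let $h_m=\sum_iH_i^m$, which we call a trace. Local field redefinitions bring the tree level action, to all orders, to the form \cite{HZ}
\be\label{HZform}
I=\int dt\,n\,e^{-\Phi}\left[-\dot\Phi^2+F(H)\right].
\ee
Here $n$ is the lapse, a dot in an action means $n^{-1}\p_t$, and $F-h_2$ is a series in $h_4,h_6,\dots$ which does not contain $h_2$. In the notation of \cite{CHM1}, ${\rm Tr}\,\dot S^{2k}=2(-4)^kh_{2k}$, and the heterotic result of that paper reads
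\be\label{known}
F=h_2+\frac{\alpha'}4h_4-\frac{15\alpha'^3}{512}h_4^2+\zeta(3)\alpha'^3\Big(\frac14h_4^2-\frac38h_8\Big)+O(\alpha'^4).
\ee

The field equations alone fix $F$, with $d$ kept generic. Indeed, add to $F$ a homogeneous term $X(H)$ of degree $m\geq4$. Integrating the equations of (\ref{HZform}) to first order in $X$ shifts $\Phi$ on (\ref{kasner}) by $-X/(2(m-3)h_2)$. A local redefinition of the fields and the lapse shifts it by a polynomial in the $H_i$. The two shifts can cancel only if $h_2$ divides $X$.

By the \emph{rational sector} we mean what remains of the tree level theory when all multiple zeta values, treated as formal symbols, are set to zero. It is the complete theory through order $\alpha'^2$, so it contains everything computed in \cite{RS2}. We reach it through two inputs.

\medskip\noindent{\bf Input 1.} The twisted, or chiral, heterotic string \cite{HSY,GJJS} is obtained by reversing the sign of $\alpha'$ in the bosonic half of the string. Its massless tree amplitudes, continued to $\alpha'\to-\alpha'$, are the rational parts of the ordinary heterotic amplitudes.

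This follows from known results. A massless heterotic amplitude is a sum of sphere integrals of two Parke-Taylor factors. The coefficients are products of a super Yang-Mills amplitude and a bosonic factor that is rational in $\alpha'$ \cite{ACJS}. Each sphere integral equals a biadjoint scalar amplitude plus terms multiplying zeta values of weight at least three \cite{ST,BD}. In the twisted string the same integral equals the biadjoint amplitude exactly, and the bosonic factor is evaluated at $-\alpha'$ \cite{HSY,GJJS}.

\medskip\noindent{\bf Input 2.} The twisted string has a formulation in which all worldsheet fields are holomorphic and the two stress tensors add up to the free one \cite{HSZ,AJ,Jus}. As usual in string theory, we take its classical field equations to be the conditions that the worldsheet constraints close. These are an $N=1$ superconformal algebra with $c=15$ and a commuting Virasoro algebra with $c=26$.

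\medskip
We use this standard identification without proving it, and test it against (\ref{known}) in section 3.3. No approximation in $\alpha'$ is made in closing the algebra.

\section{Alpha-prime corrections}

\subsection{The worldsheet algebra}

The free fields are a time coordinate $y$ with momentum $\pi$, spatial currents $P_i,\p x^i$, fermions $\psi^a=(\psi,\psi^i)$, and a spectator gauge current algebra with $c=16$. The contractions are
\be
\pi(z)y(0)\sim\frac1z,\qquad P_i(z)\p x^j(0)\sim\frac{\delta_i^j}{z^2},\qquad \psi^a(z)\psi^b(0)\sim\frac{\delta^{ab}}z .
\ee
All products are Wick ordered, and a prime denotes $d/dy$. The total stress tensor has $c=41$ and contains the dilaton,
\be
T_{\rm tot}=\pi\p y+\sum_iP_i\p x^i+\tfrac12\sum_a\p\psi^a\psi^a+T_{\rm gauge}+\tfrac12\p^2\Phi(y).
\ee

We require the supercurrent to be a gauge singlet, independent of the $x^i$, and even under each reflection $(x^i,P_i,\psi^i)\to-(x^i,P_i,\psi^i)$. A reparametrization of $y$ sets the coefficient of $\psi\pi$ to one. The most general such operator of weight $3/2$ is then
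\be
G=\psi K+C\p\psi+\sum_i\psi^iU_i,\qquad K=\pi+B\p y,\qquad U_i=\frac{e_i^-P_i+e_i^+\p x^i}{\sqrt2},
\ee
where $B,C,e_i^\pm$ are functions of $y$. We write
\be
e\cdot\tilde e=\tfrac12(e^+\tilde e^-+e^-\tilde e^+),\qquad e_i^\pm=r_i\,a_i^{\pm1},\qquad \rho_i=e_i\cdot e_i-1=r_i^2-1 .
\ee
The classical supercurrent has $r_i=1$, and the $\rho_i$ will turn out to be massive fields. The triple pole of $T_{\rm tot}(z)G(0)$ is $(C-\Phi')\psi$. So $G$ is primary precisely when
\be
C=\Phi' .
\ee

The contraction of $K(z)K(0)$ is $2B/z^2+\p B/z-\frac12\p^2B+O(z)$, and that of $U_i(z)U_i(0)$ is $e_i(z)\cdot e_i(0)/z^2$. Wick's theorem gives
\be
G(z)G(0)\sim\frac{\kappa}{z^3}+\frac{\p\kappa}{2z^2}+\frac{2T}z,\qquad \kappa=2B+2C'-2C^2+\sum_ie_i\cdot e_i ,
\ee
with
\begin{align}
2T={}&K^2+D\,\p\psi\,\psi+C\p K-\p C\,K+b_1\p^2y+b_2(\p y)^2\nonumber\\
&+\sum_i\left(U_i^2+e_i\cdot e_i\,\p\psi^i\psi^i+2\psi\psi^iU_i'\right).
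\end{align}
Here $D=2B-2C'$ and
\be
2b_1=-B'+C''-2CC'+\sum_ie_i\cdot e_i',\qquad 2b_2=-B''+C'''-2CC''+\sum_ie_i\cdot e_i'' .
\ee

The algebra closes with $c=15$ if and only if $\kappa=10$ and the double pole of $G(z)\,2T(0)$ is $3G$. To see that this suffices, let $A_{(m)}$ pick out the pole of order $m+1$. The Jacobi identity says
\be
2T_{(m)}G=G_{(0)}G_{(m)}G+2G_{(m)}T .
\ee
For $m=2$ and $m=0$, together with skew-symmetry of the operator product, it gives $G_{(2)}T=0$ and $G_{(0)}T=\frac13\p(G_{(1)}T)=\frac12\p G$. So $G$ is primary of weight $3/2$ for $T$, and the $TT$ product follows from $2T=G_{(0)}G$. Then $T_{\rm tot}-T$ commutes with $G$, hence with $T$, and generates a Virasoro algebra with $c=26$.

The contributions to the double pole are listed below. Columns are the terms of $G(z)$ and rows are the terms of $2T(0)$.
{\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
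&\psi K&C\p\psi&\psi^iU_i\\ \hline
K^2&4B\psi K-B''\p y\,\psi-2B'\p\psi&C''\p\psi&\psi^iU_i''\\
D\,\p\psi\,\psi&D\psi K-D'\p\psi&CD\p\psi-2C'D\p y\,\psi&0\\
C\p K&3CB'\p y\,\psi+4BC\p\psi&-CC'\p\psi&-C\psi^iU_i'\\
-\p C\,K&-C'\psi K-2BC'\p y\,\psi&0&0\\
b_1\p^2y+b_2(\p y)^2&2b_1\p\psi+2b_2\p y\,\psi&0&0\\
U_i^2+e_i\cdot e_i\,\p\psi^i\psi^i&0&0&3e_i\cdot e_i\,\psi^iU_i\\
2\psi\psi^iU_i'&2\psi^iU_i''&-2C\psi^iU_i'&-2e_i'\cdot e_i'\,\p y\,\psi
\end{array}
\]}

The coefficient of $\psi K$ gives $B=(1+C')/2$, so that $D=1-C'$. The $\psi^i$ terms, the condition $\kappa=10$, and the coefficient of $\p y\,\psi$ then give respectively
\begin{align}
&e_i''-Ce_i'+\rho_ie_i=0,\label{y1}\\
&3C'-2C^2+\sum_i\rho_i=0,\label{y2}\\
&C'^2-\tfrac12CC''-3C'+\sum_i(e_i\cdot e_i''-2e_i'\cdot e_i')=0.\label{y3}
\end{align}
The coefficient of $\p\psi$ gives one half of the derivative of (\ref{y2}), so there is no further condition. The same equations hold for any $d$ if $\kappa=d+1$.

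\subsection{Field equations and action}

In flat space $e^{ky}$ has weight $k^2/2$ under $T$, whereas $e^{-iEt}$ has weight $-\alpha'E^2/4$. So $y=t\sqrt{2/\alpha'}$ in the twisted string. By Input 1 we reverse the sign of $\alpha'$ and set
\be
y=\frac{it}{\sqrt\mu},\qquad \mu=\frac{\alpha'}2,\qquad \Delta=\p_t^2-\dot\Phi\,\p_t .
\ee
No free parameter is left. Equations (\ref{y1}) and (\ref{y2}) become
\begin{align}
&\mu\Delta e_i^\pm=\rho_ie_i^\pm,\label{e}\\
&W\equiv\mu(3\ddot\Phi-2\dot\Phi^2)-\sum_i\rho_i=0.\label{W}
\end{align}
In (\ref{y3}) we substitute $e_i\cdot\ddot e_i=\frac12\dot\Phi\dot\rho_i+\rho_i(1+\rho_i)/\mu$ and eliminate $\sum_i\rho_i$ with (\ref{W}). Its left side becomes $2\mu E_n$, so that
\be\label{En}
E_n\equiv\dot\Phi^2+\sum_i\dot e_i^+\dot e_i^--\frac1{2\mu}\sum_i\rho_i^2+\mu\Big(\tfrac12\ddot\Phi^2-\dot\Phi\dddot\Phi+\dot\Phi^2\ddot\Phi\Big)=0 .
\ee
Equations (\ref{e})--(\ref{En}) are the exact equations of the rational sector. They are a polynomial second order system together with one constraint.

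Now consider the action
\be\label{action}
\boxed{\,I=\int dt\,n\,e^{-\Phi}\Big[-\dot\Phi^2-\sum_i\dot e_i^+\dot e_i^--\frac1{\alpha'}\sum_i(e_i^+e_i^--1)^2-\frac{\alpha'}4\ddot\Phi^2\Big].}
\ee
Varying $e_i^\pm$ gives (\ref{e}) and varying $n$ gives (\ref{En}). Varying $\Phi$ gives $E_\Phi=0$, where
\be
E_\Phi=2\ddot\Phi-\dot\Phi^2+\sum_i\dot e_i^+\dot e_i^-+\frac1{2\mu}\sum_i\rho_i^2-\mu\Big(\ddddot\Phi-2\dot\Phi\dddot\Phi-\tfrac32\ddot\Phi^2+\dot\Phi^2\ddot\Phi\Big).
\ee
When (\ref{e}) holds we have $\Delta\rho_i=2\dot e_i^+\dot e_i^-+2\rho_i(1+\rho_i)/\mu$, and differentiation yields
\be\label{ids}
\Big(\Delta-\frac2\mu\Big)W=E_n-3E_\Phi,\qquad \dot E_n=\dot\Phi\,(E_n+E_\Phi).
\ee
By the first identity, every solution of (\ref{e})--(\ref{En}) extremizes (\ref{action}). Conversely, an extremum obeys $W=\frac\mu2\Delta W$, so $W$ vanishes order by order in $\mu$. The two sets of equations therefore agree to all orders in $\alpha'$.

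Around flat space (\ref{e}) gives $\ddot\rho_i=(4/\alpha')\rho_i$. This corresponds to $M^2=-4/\alpha'$, the position of the pole in the bosonic factor of the amplitudes. In the full string that pole is cancelled by zeros of the sphere integrals \cite{ACJS}.

\subsection{$O(\alpha'^4)$ and higher corrections to the effective action}

We now eliminate the $r_i$ and bring (\ref{action}) to the form (\ref{HZform}). Set $\mu=1$ in this subsection. Since $\dot e_i^+\dot e_i^-=\dot r_i^2-r_i^2H_i^2$, the Lagrangian is $L_1+L_2$ with
\be
L_1=-\dot\Phi^2+\sum_i\Big(r_i^2H_i^2-\tfrac12\rho_i^2\Big),\qquad L_2=-\sum_i\dot r_i^2-\tfrac12\ddot\Phi^2 .
\ee
Assign degree one to each sum over $i$, and degree $1/2$ to each time derivative acting on $\Phi$, $H_i$ or $r_i$. Then $L_k$ has degree $k$ and the equations of $L_1$ are homogeneous. A term of degree $k\geq2$ that is proportional to these equations can be removed by a field redefinition, which changes only terms of higher degree. Using the same equations and partial integration, as in \cite{HZ}, any term of degree $k$ reduces to products of $k$ traces. So $L_1$ gives all single-trace terms. Evaluating $L_2$ with the equations of $L_1$, modulo total derivatives, gives all double-trace terms.

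The $r_i$ equation of $L_1$ is $\rho_i=\lambda_i$, where $\lambda_i=H_i^2$. Hence
\be
L_1=-\dot\Phi^2+h_2+\tfrac12h_4 .
\ee
Its remaining equations are
\be
\dot\Phi^2=h_2+\tfrac32h_4,\qquad \ddot\Phi=h_2+h_4,\qquad \dot\lambda_i=\dot\Phi\,g(\lambda_i),\qquad g(\lambda)=\frac{2\lambda(1+\lambda)}{1+3\lambda}.
\ee
They imply $\dot r_i^2=\dot\Phi^2f(\lambda_i)$ with $f(\lambda)=\lambda^2(1+\lambda)/(1+3\lambda)^2$.

Add to $-L_2$ the total derivative $e^\Phi\p_t(e^{-\Phi}\dot\Phi V)$, where $V=\sum_iv(\lambda_i)$ and $v(0)=0$. The result is
\be
-L_2\simeq\tfrac12(h_2+h_4)^2+\big(h_2+\tfrac32h_4\big)\sum_i\Big(f+g\frac{dv}{d\lambda}\Big)(\lambda_i)-\tfrac12h_4V .
\ee
We choose $v$ so that $f+g\,dv/d\lambda=-\lambda/2-3\lambda^2/8$. This gives
\be\label{L2}
L_2\simeq h_4\Big(\tfrac18h_2+\tfrac1{16}h_4+\tfrac12V\Big),\qquad \frac{dv}{d\lambda}=-\frac{\lambda}{2(1+3\lambda)}+\frac1{8(1+\lambda)}-\frac{6+9\lambda}{16},
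\ee
and therefore
\be
v=-\frac\lambda4-\frac{19}{32}\lambda^2+\sum_{k\geq3}(-1)^{k-1}\frac{4\cdot3^{k-2}+1}{8k}\lambda^k .
\ee
The first term of $v$ cancels $h_2$ in (\ref{L2}), as the form (\ref{HZform}) requires. The coefficient of $h_4^2$ is $\frac1{16}-\frac{19}{64}=-\frac{15}{64}$. Restoring $\mu=\alpha'/2$, we find
\be\label{Frat}
F_{\rm rat}=h_2+\frac{\alpha'}4h_4-\frac{15\alpha'^3}{512}h_4^2+h_4\sum_{k\geq3}(-1)^{k-1}\frac{4\cdot3^{k-2}+1}{2^{k+5}\,k}\,\alpha'^{\,k+1}h_{2k}+\dots,
\ee
where the dots stand for products of three or more traces.

This agrees with the rational part of (\ref{known}) in all four coefficients: $1/4$, the absence of $h_6$ and of $h_8$, and $-15/512$. Nothing was fitted, and the last number receives contributions from both terms of $L_2$.

The rest of (\ref{Frat}) is new. The rational part of every single-trace coefficient beyond $h_4$ vanishes, and the only double-trace terms are those containing $h_4$. Triple traces start with $\alpha'^5h_4^3$. So the whole rational correction at order $\alpha'^4$ is
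\be\label{a4}
\frac{13}{768}\,\alpha'^4h_4h_6=-\frac{13}{3\cdot2^{20}}\,\alpha'^4\,{\rm Tr}\,\dot S^4\;{\rm Tr}\,\dot S^6 .
\ee

\subsection{The Kasner solutions at every order}

We return to the exact equations. Put
\be
\xi=\frac\mu{t^2},\qquad \theta=t\p_t,\qquad \Phi=-\log t+\chi,\qquad r_i=e^{\ell_i},
\ee
where $\chi=\sum_{k\geq1}\chi_k\xi^k$ and $\ell_i=\sum_{k\geq1}\ell_{i,k}\xi^k$. The Wronskian of the two equations (\ref{e}) shows that $e^{-\Phi}r_i^2H_i$ is constant, so
\be
H_i=\frac{p_i}t\,e^{\chi-2\ell_i}.
\ee
The remaining part of (\ref{e}), and (\ref{W}), read
\begin{align}
e^{2\ell_i}-1&=\xi\left[p_i^2e^{2\chi-4\ell_i}+\theta^2\ell_i+\theta\ell_i\,(\theta\ell_i-\theta\chi)\right],\label{rec1}\\
\sum_i(e^{2\ell_i}-1)&=\xi\left[1+3\theta^2\chi+\theta\chi-2(\theta\chi)^2\right].\label{rec2}
\end{align}

At order $\xi$ we recover $\sum_ip_i^2=1$. At order $\xi^k$, eq.~(\ref{rec1}) gives $\ell_{i,k}$ in terms of lower coefficients. Substitute (\ref{rec1}) into (\ref{rec2}) at order $\xi^{k+1}$. The unknown $\chi_k$ appears with coefficient $12k^2-2k-2=2(2k-1)(3k+1)$, which never vanishes. So there is a unique series for each set of exponents.

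The constraint holds automatically. With $W=0$ the identities (\ref{ids}) give $E_n\propto e^{4\Phi/3}\sim t^{-4/3}$. Since $E_n$ is a series in $t^{-2}$, it must vanish.

With $\sigma_m=\sum_ip_i^m$, the first terms are
\begin{align}
&\chi_1=\frac{1-\sigma_4}4,\qquad \chi_2=\chi_1^2+\frac73\chi_1-\frac{1-\sigma_6}6,\label{chi}\\
&H_i=\frac{p_i}t\Big[1+(\chi_1-p_i^2)\,\xi+\big(\chi_2+\tfrac12\chi_1^2-(2+3\chi_1)p_i^2+3p_i^4\big)\xi^2+\dots\Big].\nonumber
\end{align}
Our variables differ from those of \cite{RS2} by field redefinitions, so the two expansions should not be compared term by term.

\subsection{The singularity}

For $d=9$ the equations simplify further. Let a bar denote the average over the nine directions, and define
\be
u=e^{-\Phi/3},\qquad dt=\sqrt\mu\,u\,ds,\qquad f_i^\pm=u\,e_i^\pm,\qquad X_i=f_i^+f_i^- .
\ee
Equation (\ref{W}) is equivalent to $\mu\Delta(1/u)=\bar\rho/u$. It follows that $(\mu\Delta-\bar\rho)(q/u)=q_{ss}/u^3$ for any function $q$. Taking $q=f_i^\pm$ and $q=u$, we find that (\ref{e}) and (\ref{W}) are equivalent to
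\be\label{fu}
(f_i^\pm)_{ss}=(X_i-\bar X)f_i^\pm,\qquad u_{ss}=u^3-\bar Xu .
\ee
Eliminating $\sum_i\rho_i$ with (\ref{W}), the constraint becomes
\be\label{fc}
\mu u^4E_n=\sum_i(f_i^+)_s(f_i^-)_s-\tfrac12\sum_i(X_i-\bar X)^2=0 .
\ee
The dilaton has dropped out of the equations for $f_i^\pm$.

A Raychaudhuri argument now applies. Consider a real solution with all $r_i>0$, and let
\be
R=\Big(\prod_ir_i\Big)^{1/9},\qquad Y=uR .
\ee
We claim the following. \emph{If $\dot Y(t_0)>0$, and the solution exists on $(t_1,t_0]$ with all $r_i>0$ and $R\geq c>0$, then}
\be\label{bound}
t_0-t_1\leq\frac1{2c}\,\frac{RY}{\dot Y}\bigg|_{t_0}.
\ee

Write $f_i^\pm=m_ia_i^{\pm1}$ with $m_i=ur_i$. Dividing (\ref{fu}) by $f_i^\pm$ and averaging over the two signs gives
\be
\frac{(m_i)_{ss}}{m_i}+(\p_s\log a_i)^2=X_i-\bar X .
\ee
The right side sums to zero over $i$. Since $Y$ is the geometric mean of the $m_i$,
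\be
\frac{Y_{ss}}Y=-\frac19\sum_i(\p_s\log a_i)^2-\frac19\sum_i(\p_s\log m_i-\p_s\log Y)^2\leq0 .
\ee
Thus $Y$ is concave in $s$, and $0<Y(s)\leq Y(s_0)-Y_s(s_0)(s_0-s)$. We also have $dt=\sqrt\mu\,Y\,ds/R\leq\sqrt\mu\,Y\,ds/c$. Integration gives $t_0-t_1\leq\sqrt\mu\,Y^2/(2cY_s)$, evaluated at $s_0$. Substituting $Y_s=\sqrt\mu\,Y\dot Y/R$ proves (\ref{bound}).

A solution with a Kasner future has $Y\sim t^{1/3}$, so $\dot Y>0$ at late times. Followed into the past, it must either blow up at a finite time or have some $r_i$ come arbitrarily close to zero. At $r_i=0$ the vector $e_i$ is null and no longer defines a finite nonzero scale factor. In particular, the solution cannot bounce into an earlier Kasner phase, and it cannot come from a de Sitter phase in which the $r_i$ stay away from zero. This holds for all exponents, and also in the presence of the modes of order $e^{-2t/\sqrt{\alpha'}}$ that the series of section 3.4 does not see.

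\subsection{Exact solutions for exponents $\pm1/3$}

For each $i$ choose $(f_i^+,f_i^-)$ to be either $(s,1)$ or $(1,s)$. Then $X_i=\bar X=s$, so the first equation in (\ref{fu}) and the constraint (\ref{fc}) hold. What remains is
\be\label{P2}
a_i^2=s^{\pm1},\qquad e^{-\Phi}=u^3,\qquad r_i^2=\frac s{u^2},\qquad u_{ss}=u^3-su .
\ee
The last equation is Painlev\'e II. Its expansion at large $s$ is
\be
u=\sqrt s\,\Big(1-\frac1{8s^3}-\frac{73}{128s^6}+\dots\Big),\qquad t=\frac23\sqrt\mu\,s^{3/2}\Big(1+\frac1{8s^3}+\frac{73}{384s^6}+\dots\Big).
\ee
Eliminating $s$ gives a series in $\xi$ with $p_i=\pm1/3$. By uniqueness it is the series of section 3.4. As a check, it has $\chi_1=2/9$ and $\chi_2=98/243$, in agreement with (\ref{chi}). Thus (\ref{P2}) sums the rational corrections to the backgrounds $(ii)$ and $(i')$ of (\ref{four}).

Solutions of Painlev\'e II with this expansion differ by terms of order $e^{-2t/\sqrt{\alpha'}}$, so perturbation theory does not select one. A natural choice is $u(s)=\sqrt2\,w(-s)$, where $w$ is the Hastings-McLeod function \cite{HM}. It solves $w_{\eta\eta}=2w^3+\eta w$ and is smooth and positive on the real line. It behaves as ${\rm Ai}(\eta)$ for $\eta\to\infty$ and as $\sqrt{-\eta/2}$ for $\eta\to-\infty$. It was shown in \cite{BBD} that
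\be
\int_{-s}^\infty w\,d\eta=\frac{\sqrt2}3s^{3/2}+\frac12\log2+o(1),\qquad s\to\infty .
\ee
With the origin of time fixed by the late time expansion, we therefore have
\be
t(s)=\sqrt{\alpha'}\,\Big(\int_{-s}^\infty w\,d\eta-\frac12\log2\Big).
\ee
At $t_*=t(0)$ the dilaton $\Phi$ and all the $e_i^\pm$ are finite and smooth. The $r_i$ vanish, however, and the scale factors behave as $(t-t_*)^{\pm1/2}$. The metric thus degenerates at a regular point of the equations. This is an exact counterpart of the time horizon suggested in \cite{RS2}.

\section{Summary}

We have summed the rational $\alpha'$ corrections to heterotic Kasner backgrounds with arbitrary exponents. The result is the action (\ref{action}). Its identification with the heterotic string rests on the two inputs of section 2, and it reproduces the rational parts of the four known coefficients without any adjustable parameter. It gives the rational part of the next order, eq.~(\ref{a4}), and of all single-trace and double-trace terms, eq.~(\ref{Frat}). The constructions of \cite{BLM,GHS,HS} are expected to describe the same sector. We have not proved this, and (\ref{a4}) offers a test.

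The exact equations can be followed beyond the region where the expansion of \cite{RS2} holds. They do not replace the singularity by a regular bounce. For two of the original backgrounds they are solved by Painlev\'e II, and the metric degenerates at a finite time.

These conclusions about $t\sim\sqrt{\alpha'}$ refer to the rational sector, in the variables supplied by the worldsheet algebra. The terms with zeta values are equally large there. They are known at order $\alpha'^3$ and remain to be found beyond it, so the complete $\alpha'^4$ action and the fate of the singularity in the full heterotic string are still open.

\end{document}
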